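\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\Aw}{{\mathcal A_w}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\gab}{{\mathcal G}}
\newcommand{\Wpq}{{W(L^p,L^q_v)}}
\newcommand{\Wdual}{{W(L^{p'},L^{q'}_{1/v})}}
\newcommand{\Ww}{{W(L^\infty,L^1_w)}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\loc}[1]{[#1]_p}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Weighted shifts and multi-window Gabor frames]{Weighted shifts and multi-window Gabor frames: an elementary proof of spectral invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

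\begin{document}

\begin{abstract}
We give a short proof of the theorem of Balan, Christensen, Krishtal, Okoudjou and Romero that absolutely convergent sums of $L^\infty$-weighted shifts form an inverse-closed algebra of operators on $L^p(\Rd)$. The proof covers all admissible weights and all $1\le p\le\infty$ at once. It consists of one commutator estimate and the Neumann series, and it uses no earlier version of Wiener's lemma. As consequences we recover the invertibility of multi-window Gabor frame operators on Wiener amalgam spaces and the continuity of the dual atoms.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Given windows $g^1,\dots,g^n\in L^2(\Rd)$ and lattices $\Lambda^i=\alpha_i\Zd\times\beta_i\Zd$, the associated \emph{multi-window Gabor system} consists of the atoms $\pi(\lambda)g^i$, $\lambda\in\Lambda^i$, $1\le i\le n$, where
\[
\pi(x,\omega)g(t)=e^{2\pi i\omega\cdot t}g(t-x).
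\]
It is a \emph{frame} when the operator $Sf=\sum_{i,\lambda}\ip{f}{\pi(\lambda)g^i}\pi(\lambda)g^i$ is bounded and invertible on $L^2(\Rd)$. Every $f\in L^2(\Rd)$ can then be expanded as
\begin{equation}\label{eq_exp}
f=\sum_{i,\lambda}\ip{f}{\pi(\lambda)g^i}\,S^{-1}\pi(\lambda)g^i .
\end{equation}
To carry \eqref{eq_exp} over to $L^p$, or to an amalgam space, one has to control $S^{-1}$ there. For windows in the Wiener space $\Ww$, Walnut's formula \cite{Wa92,GHO02} shows that $S$ has the form
\begin{equation}\label{eq_shifts}
f\mapsto\sum_{x\in\Rd}m_x\,f(\cdot-x),\qquad \sum_{x\in\Rd}\norm{m_x}_\infty w(x)<\infty .
\end{equation}
These operators form a Banach algebra $\Aw$, and the question is whether $S^{-1}\in\Aw$.

For one lattice this was settled by Krishtal and Okoudjou \cite{KO08}. For several lattices the shifts in \eqref{eq_shifts} may generate a dense subgroup of $\Rd$. Balan, Christensen, Krishtal, Okoudjou and Romero \cite[Theorem 4]{BCKOR} proved that, for an admissible weight $w$, an element of $\Aw$ that is invertible on some $L^p(\Rd)$, $1\le p\le\infty$, is invertible in $\Aw$. From this they deduced that $S$ is invertible on all amalgam spaces with $w$-moderate weights \cite[Theorem 6]{BCKOR}. As they note, related spectral invariance results are due to Baskakov \cite{Ba92} and Kurbatov \cite{Ku99}. The proof in \cite{BCKOR} expands operators in Fourier series on the Bohr compactification of $\Rd$ and identifies the coefficients as weighted shifts. It then invokes the almost periodic Wiener lemma of Balan and Krishtal \cite{BK10}, a result in the line of the Bochner--Phillips theorem \cite{BP42}. The identification fails for $p=\infty$, which needs a separate argument.

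Our purpose is to prove these theorems directly, in two steps. First we show that a lower bound on $L^p$ gives a lower bound in the algebra itself:
\begin{equation}\label{eq_idea}
\norm{f}_p\lesssim\norm{\M f}_p\ \ (f\in L^p)
\quad\Longrightarrow\quad
\norm{X}_\Aw\lesssim\norm{\M X}_\Aw\ \ (X\in\Aw).
\end{equation}
Then we follow $\M^*\M+sI$ from large $s$, where it is plainly invertible in $\Aw$, down to $s=0$. By \eqref{eq_idea} the inverse cannot blow up on the way. The inverse is thus built inside $\Aw$, and we never have to recognize an abstract operator as a sum of weighted shifts. No Fourier analysis, almost periodicity or Gelfand theory enters. The construction also makes $S^{-1}$ a limit of polynomials in $S$, from which the continuity of the dual atoms can be read off.

The estimate \eqref{eq_idea} adapts Sj\"ostrand's method of commuting a matrix with slowly varying cutoffs \cite{Sj95}. See \cite{GOR15,GPT22} for accounts of that method, and \cite{ABK08,SS09} for related stability theorems. Exponential weights with a small rate, which serve as our cutoffs, go back to Combes and Thomas \cite{CT73}. The second step is the classical method of continuity. What we add is to cut off the coefficients of an element of $\Aw$, instead of a vector, along a word metric chosen for $\M$, and to measure the pieces on functions of small support. This is what accommodates dense groups of shifts, all admissible weights and all $p$ in one computation.

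Another elementary approach was recently found by Jaur\'e \cite[Proposition 5.1]{Ja26b}, for a large class of discrete groups. Like ours, it treats a finite part and a small tail differently, but it estimates the growth of powers. It is carried out for Hilbert space operators and without weights; for the passage to weights see \cite{Ja26a}. To invert by means of such an estimate one needs an approximate inverse in the algebra. Positivity supplies one on $L^2$, whereas a general operator on $L^p$ calls for an additional argument. The proof below needs no approximate inverse.

Section~\ref{sec2} collects background on amalgam spaces and on Gabor expansions over one lattice. Section~\ref{sec3} contains the proof of spectral invariance, which uses nothing from Section~\ref{sec2} beyond the definition of an admissible weight. Section~\ref{sec4} gives the consequences for multi-window frames.

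\section{Amalgam spaces and Gabor series}\label{sec2}

We write $T_xf=f(\cdot-x)$ and $\ip{f}{h}=\int f\overline h$, and $p'$ denotes the exponent conjugate to $p$. An operator $\M$ is \emph{bounded below} on $L^p=L^p(\Rd)$ if there is $c>0$ such that $\norm{\M f}_p\ge c\norm f_p$ for all $f\in L^p$.

\subsection{Weights and amalgam spaces}
A \emph{weight} is a positive, continuous, even function on $\Rd$. Throughout, $w$ is an \emph{admissible} weight, that is,
\[
w(0)=1,\qquad w(x+y)\le w(x)w(y),\qquad \lim_{k\to\infty}w(kx)^{1/k}=1
\]
for all $x,y\in\Rd$. The last requirement is the Gelfand--Raikov--Shilov (GRS) condition. Since $w(0)\le w(x)w(-x)$, we have $w\ge1$. The letter $v$ denotes a \emph{$w$-moderate} weight: $v(x+y)\le C_vw(x)v(y)$. The weight $1/v$ is then $w$-moderate too.

For $1\le p,q\le\infty$, the \emph{Wiener amalgam space} $\Wpq$ is defined by the norm
\[
\norm f_\Wpq=\Big\lVert\big(v(k)\norm f_{L^p(k+[0,1)^d)}\big)_{k\in\Zd}\Big\rVert_{\ell^q}.
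\]
It contains $\Ww$. Covering a translated unit cube by $2^d$ cubes of the grid gives
\begin{equation}\label{eq_amalgam}
\norm{m\,T_xf}_\Wpq\le C\norm m_\infty w(x)\norm f_\Wpq,
\end{equation}
with $C$ independent of $m$, $x$ and $f$. By H\"older's inequality, $\ip\cdot\cdot$ is bounded on $\Wpq\times\Wdual$. The \emph{weak topology} of $\Wpq$ will always mean $\sigma(\Wpq,\Wdual)$.

\subsection{Gabor series over one lattice}
Fix $g\in\Ww$ and $\Lambda=\alpha\Zd\times\beta\Zd$ with $\alpha,\beta>0$. We identify functions on $Q=[0,1/\beta)^d$ with their periodic extensions. For $f\in\Wpq$ and $k\in\Zd$, the numbers $\ip{f}{\pi(\alpha k,\beta j)g}$, $j\in\Zd$, are the Fourier coefficients of the periodic function
\[
f_k=\beta^{-d}\sum_{l\in\Zd}T_{l/\beta}\big(f\,\overline{T_{\alpha k}g}\big).
\]
We quote the standard description of the frame operator from \cite{Wa92} and \cite[Theorems 3.2 and 4.2, Lemma 5.2]{GHO02}. It involves no invertibility.

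\begin{theo}\label{th_walnut}
Let $1\le p,q\le\infty$, and let $V$ be the space of sequences $(u_k)_{k\in\Zd}$ in $L^p(Q)$ with finite norm $\norm{(v(\alpha k)\norm{u_k}_{L^p(Q)})_k}_{\ell^q}$.
\begin{itemize}
\item[(a)] The analysis map $f\mapsto(f_k)_k$ is bounded from $\Wpq$ to $V$. The synthesis map $(u_k)_k\mapsto\sum_ku_kT_{\alpha k}g$ is bounded from $V$ to $\Wpq$, the series converging unconditionally in the weak topology.
\item[(b)] Their composition, the frame operator, is
\[
S_{g,\Lambda}=\beta^{-d}\sum_{j\in\Zd}G_jT_{j/\beta},
\qquad
G_j=\sum_{k\in\Zd}T_{\alpha k}\big(g\,\overline{T_{j/\beta}g}\big),
\]
and $\sum_j\norm{G_j}_\infty w(j/\beta)<\infty$.
\end{itemize}
\end{theo}

The following summability statement is also known \cite{GHO02,FW07,BCKOR}. It is needed only for the expansions in Theorem~\ref{th_exp}. Put $r_{j,L}=\prod_{\nu=1}^d\big(1-\abs{j_\nu}/(L+1)\big)$.

\begin{prop}\label{prop_sum}
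For $f\in\Wpq$,
\[
S_{g,\Lambda}f=\lim_{N,L\to\infty}\sum_{\abs k_\infty\le N}\sum_{\abs j_\infty\le L}
r_{j,L}\ip{f}{\pi(\alpha k,\beta j)g}\,\pi(\alpha k,\beta j)g
\]
weakly, and in norm if $p,q<\infty$. If $1<p<\infty$ and $q<\infty$, norm convergence also holds without the factors $r_{j,L}$.
\end{prop}

\begin{proof}
The double sum equals $\sum_{\abs k_\infty\le N}(\sigma_Lf_k)T_{\alpha k}g$, where $\sigma_L$ is the Fej\'er mean. The operators $\sigma_L$ are contractions on $L^p(Q)$, and they tend strongly to the identity if $p<\infty$. For $1<p<\infty$, the cubical Fourier partial sums are uniformly bounded and strongly convergent by M.~Riesz's theorem. Both claims about norm convergence therefore follow from Theorem~\ref{th_walnut}(a) and dominated convergence in $k$.

Now let $h\in\Wdual$, and define $h_k$ in the same way as $f_k$. Since $p$ or $p'$ is finite,
\begin{align*}
\ip{(\sigma_Lf_k)T_{\alpha k}g}{h}
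&=\beta^d\int_Q(\sigma_Lf_k)\,\overline{h_k}
=\beta^d\int_Qf_k\,\overline{\sigma_Lh_k}\\
&\longrightarrow\beta^d\int_Qf_k\,\overline{h_k}=\ip{f_kT_{\alpha k}g}{h}.
\end{align*}
These terms are dominated by $\beta^d\norm{f_k}_{L^p(Q)}\norm{h_k}_{L^{p'}(Q)}$, which is summable in $k$ by Theorem~\ref{th_walnut}(a) and H\"older's inequality. This gives weak convergence.
\end{proof}

\section{The algebra of weighted shifts}\label{sec3}

\subsection{Weighted shifts and their local norms}
Let $\Aw$ be the space of formal sums $\M=\sum_{x\in\Rd}m_xT_x$, with $m_x\in L^\infty(\Rd)$, such that
\[
\norm\M_w:=\sum_{x\in\Rd}\norm{m_x}_\infty w(x)<\infty .
\]
Only countably many $m_x$ are nonzero. The rules
\[
(mT_x)(nT_y)=m\,n(\cdot-x)\,T_{x+y},\qquad (mT_x)^*=\overline{m(\cdot+x)}\,T_{-x}
\]
make $\Aw$ a Banach $*$-algebra with unit $I=T_0$ of norm one. It acts on every $L^p$ by \eqref{eq_shifts}, and the operator norm of $\M$ is at most $\sum_x\norm{m_x}_\infty$. By \eqref{eq_amalgam}, the same formula defines a continuous homomorphism from $\Aw$ into the bounded operators on $\Wpq$. Termwise integration gives
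\begin{equation}\label{eq_adj}
\ip{\M f}{h}=\ip{f}{\M^*h}
\end{equation}
for $(f,h)$ in $L^p\times L^{p'}$ or in $\Wpq\times\Wdual$. In particular, $\M$ is weakly continuous on $\Wpq$.

Fix $p\in[1,\infty]$. We define the \emph{local norm} of $X\in\Aw$ by
\[
\loc X=\lim_{r\downarrow0}\ \sup_f\norm{Xf}_p ,
\]
where the supremum is over all $f$ with $\norm f_p\le1$ that vanish outside some ball of radius $r$, with arbitrary center. It plays the role of the largest $\ell^p$-norm of a column of a matrix. Clearly $\loc\cdot$ is a seminorm dominated by the operator norm on $L^p$, so it is continuous on $\Aw$. It is also clear that if $a\norm f_p\le\norm{\M f}_p\le b\norm f_p$ for all $f\in L^p$, then
\begin{equation}\label{eq_module}
a\loc X\le\loc{\M X}\le b\loc X .
\end{equation}
Its advantage over the operator norm is that it is monotone in the moduli of the coefficients.

\begin{lemma}\label{lem_solid}
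Let $X=\sum_xn_xT_x$ and $X'=\sum_xn'_xT_x$ belong to $\Aw$. If $\abs{n'_x}\le\abs{n_x}$ almost everywhere for each $x$, then $\loc{X'}\le\loc X$. Moreover, $\norm{n_z}_\infty\le\loc X$ for every $z\in\Rd$.
\end{lemma}

\begin{proof}
By continuity, it suffices to prove the first claim for finite sums. If $f$ vanishes outside a ball of sufficiently small radius, the finitely many translates $T_xf$ have disjoint supports. Hence
\[
\abs{X'f}=\sum_x\abs{n'_x}\,\abs{T_xf}\le\sum_x\abs{n_x}\,\abs{T_xf}=\abs{Xf},
\]
and the claim follows. In particular $\loc{n_zT_z}\le\loc X$. If $a<\norm{n_z}_\infty$, there are sets $E$ of positive measure and arbitrarily small diameter on which $\abs{n_z}\ge a$. Testing on the normalized indicator of $E-z$ gives $\loc{n_zT_z}\ge a$.
\end{proof}

The lemma shows in passing that an element of $\Aw$ is determined by its action on any one $L^p$.

\subsection{Spectral invariance}
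We first prove \eqref{eq_idea}.

\begin{lemma}\label{lem_key}
Suppose that $\M\in\Aw$ is bounded below on $L^p$ for some $p\in[1,\infty]$. Then there is $C>0$ such that
\[
\norm X_w\le C\norm{\M X}_w\qquad\text{for all }X\in\Aw .
\]
\end{lemma}

\begin{proof}
Let $\M=\sum_ym_yT_y$ and $\norm{\M f}_p\ge c\norm f_p$, with $c>0$. Choose a finite set $F=-F\subset\Rd$ and a number $\delta>0$ such that
\begin{equation}\label{eq_choice}
\delta\sum_{y\in F}\norm{m_y}_\infty+2\sum_{y\notin F}\norm{m_y}_\infty w(y)\le\frac c2 .
\end{equation}
Let $\ell(x)$ be the least number of elements of $F$, repetitions allowed, whose sum is $x$. Put $\varphi(x)=(1+\delta)^{-\ell(x)}$, with $\varphi=0$ off the group generated by $F$. Then $\varphi(0)=1$. Since adding an element of $F$ changes $\ell$ by at most one,
\begin{equation}\label{eq_slow}
\abs{\varphi(x)-\varphi(x+y)}\le\delta\varphi(x)\qquad(x\in\Rd,\ y\in F).
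\end{equation}
Each $x$ with $\varphi(x)\ne0$ can be written as $\sum_{y\in F}k_yy$, with integers $k_y\ge0$ whose sum is $\ell(x)$. Therefore
\[
K:=\sum_x\varphi(x)w(x)\le\prod_{y\in F}\ \sum_{k=0}^\infty\frac{w(ky)}{(1+\delta)^k}<\infty,
\]
by the GRS condition and the root test.

For $X=\sum_xn_xT_x\in\Aw$ and $z\in\Rd$, set
\[
X_z=\sum_x\varphi(x-z)\,n_xT_x,\qquad U(X)=\sum_{z\in\Rd}w(z)\loc{X_z}.
\]
By Lemma~\ref{lem_solid} and the triangle inequality,
\[
\norm{n_z}_\infty\le\loc{X_z}\le\sum_x\varphi(x-z)\norm{n_x}_\infty .
\]
Multiplying by $w(z)\le w(x-z)w(x)$ and summing over $z$, we get
\begin{equation}\label{eq_equiv}
\norm X_w\le U(X)\le K\norm X_w .
\end{equation}

Comparing coefficients shows that $(m_yT_yX)_z=m_yT_yX_{z-y}$. Hence
\[
\M X_z=(\M X)_z+\sum_ym_yT_y(X_z-X_{z-y}),
\]
with absolute convergence in $\Aw$. By \eqref{eq_module},
\begin{equation}\label{eq_comm}
c\loc{X_z}\le\loc{(\M X)_z}+\sum_y\norm{m_y}_\infty\loc{X_z-X_{z-y}} .
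\end{equation}
For $y\in F$, \eqref{eq_slow} and Lemma~\ref{lem_solid} give $\loc{X_z-X_{z-y}}\le\delta\loc{X_z}$. For $y\notin F$ we use the triangle inequality, together with $w(z)\le w(y)w(z-y)$ and $w(y)\ge1$. Thus
\[
\sum_zw(z)\loc{X_z-X_{z-y}}\le
\begin{cases}
\delta\,U(X),&y\in F,\\
2w(y)\,U(X),&y\notin F.
\end{cases}
\]
Now multiply \eqref{eq_comm} by $w(z)$, sum over $z$, and apply \eqref{eq_choice}:
\[
c\,U(X)\le U(\M X)+\frac c2\,U(X).
\]
By \eqref{eq_equiv}, $U(X)$ is finite and the lemma holds with $C=2K/c$.
\end{proof}

We come to the main result. The implication (a)$\Rightarrow$(c) is \cite[Theorem 4]{BCKOR}.

\begin{theo}\label{th_main}
Let $w$ be an admissible weight. For $\M\in\Aw$ the following are equivalent.
\begin{itemize}
\item[(a)] $\M$ is invertible on $L^p(\Rd)$ for some $p\in[1,\infty]$.
\item[(b)] For some $p,q\in[1,\infty]$, $\M$ is bounded below on $L^p(\Rd)$ and $\M^*$ is bounded below on $L^q(\Rd)$.
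\item[(c)] $\M$ is invertible in $\Aw$.
\end{itemize}
When they hold, $\M^{-1}$ lies in the closed subalgebra of $\Aw$ generated by $I$, $\M$ and $\M^*$.
\end{theo}

\begin{proof}
Obviously (c) implies (a). If (a) holds, then $\M$ is bounded below on $L^p$, and for $h\in L^{p'}$ we get from \eqref{eq_adj}
\[
\norm h_{p'}=\sup_{\norm f_p\le1}\abs{\ip{\M^{-1}f}{\M^*h}}
\le\norm{\M^{-1}}_{L^p\to L^p}\norm{\M^*h}_{p'} .
\]
This is valid for every $p\in[1,\infty]$ and gives (b) with $q=p'$.

Assume (b), and put $H_s=\M^*\M+sI$. For each $s\ge0$ there is $C_s>0$ such that
\begin{equation}\label{eq_apriori}
\norm X_w\le C_s\norm{H_sX}_w\qquad(X\in\Aw).
\end{equation}
For $s=0$, apply Lemma~\ref{lem_key} to $\M$ and then to $\M^*$. For $s>0$, apply it to $H_s$ on $L^2$, where $\ip{H_sf}{f}\ge s\norm f_2^2$.

Let $\cB$ be the closed subalgebra in the statement, and let $J$ be the set of $s\ge0$ such that $H_s$ is invertible in $\cB$. By the Neumann series, $J$ is open in $[0,\infty)$ and contains all large $s$. To see that it is closed, let $s\in\overline J$. Choose $t\in J$ with $\abs{s-t}<1/(2C_s)$, and let $X=H_t^{-1}$. Then $H_sX=I+(s-t)X$, so \eqref{eq_apriori} gives
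\[
\norm X_w\le C_s+\tfrac12\norm X_w .
\]
Hence $\norm{(s-t)X}_w\le2C_s\abs{s-t}<1$. It follows that $H_sX$ is invertible in $\cB$, and so $s\in J$.

By connectedness, $0\in J$. Thus $(\M^*\M)^{-1}\M^*\in\cB$ is a left inverse of $\M$. Condition (b) is symmetric in $\M$ and $\M^*$, so $\M\M^*$ is invertible in $\cB$ as well, and $\M$ also has a right inverse.
\end{proof}

\begin{remark}
Taking $X=\M^{-1}$ in Lemma~\ref{lem_key} gives the explicit bound
\[
\norm{\M^{-1}}_w\le\frac2c\prod_{y\in F}\ \sum_{k=0}^\infty\frac{w(ky)}{(1+\delta)^k},
\]
where $c$ is a lower bound for $\M$ on any one $L^p$, and $F=-F$ and $\delta$ satisfy \eqref{eq_choice}.
\end{remark}

\subsection{Consequences of spectral invariance}
Applying Theorem~\ref{th_main} to $\M-\zeta I$, $\zeta\in\mathbb C$, we obtain the equality of spectra.

\begin{coro}
For $\M\in\Aw$ and $1\le p\le\infty$, the spectrum of $\M$ on $L^p(\Rd)$ equals its spectrum in $\Aw$.
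\end{coro}

The next statement contains \cite[Theorem 5]{BCKOR}.

\begin{coro}\label{cor_sa}
Let $\M=\M^*\in\Aw$ be bounded below on $L^r(\Rd)$ for some $r\in[1,\infty]$. Then $\M$ is invertible in $\Aw$, and $\M^{-1}$ is a limit in $\Aw$ of polynomials in $\M$. If $E$ is a norm-closed subspace of $\Wpq$, $1\le p,q\le\infty$, and $\M E\subseteq E$, then $\M^{-1}E\subseteq E$ and $\M E=E$.
\end{coro}

\begin{proof}
Condition (b) of Theorem~\ref{th_main} holds, which gives the first assertion. Polynomials in $\M$ preserve $E$, and convergence in $\Aw$ implies convergence in operator norm on $\Wpq$. Hence $\M^{-1}$ preserves $E$.
\end{proof}

\section{Dual frames on amalgam spaces}\label{sec4}

\subsection{The multi-window frame operator}
Let $g^1,\dots,g^n\in\Ww$, and let $\Lambda^i=\alpha_i\Zd\times\beta_i\Zd$ with $\alpha_i,\beta_i>0$. We denote by $\gab$ the system of atoms
\[
g^i_{k,j}=\pi(\alpha_ik,\beta_ij)g^i,\qquad k,j\in\Zd,\quad 1\le i\le n,
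\]
and by $S_\gab=\sum_{i=1}^nS_{g^i,\Lambda^i}$ its frame operator. By Theorem~\ref{th_walnut}(b), $S_\gab\in\Aw$. Since $S_\gab$ is self-adjoint on $L^2$, we have $S_\gab^*=S_\gab$ in $\Aw$.

\subsection{Invertibility and expansions}
The following two results are \cite[Theorems 6 and 7]{BCKOR}. Their hypothesis holds with $r=2$ whenever $\gab$ is a frame.

\begin{theo}\label{th_gabor}
Suppose that $S_\gab$ is bounded below on $L^r(\Rd)$ for some $r\in[1,\infty]$. Then $S_\gab^{-1}\in\Aw$. For all $1\le p,q\le\infty$ and all $w$-moderate weights $v$, the operator $S_\gab$ is invertible on $\Wpq$, and its inverse is norm continuous and weakly continuous.
\end{theo}

\begin{proof}
Corollary~\ref{cor_sa} gives $S_\gab^{-1}\in\Aw$. By \eqref{eq_amalgam} and \eqref{eq_adj}, every element of $\Aw$ acts on $\Wpq$ continuously in both topologies.
\end{proof}

In particular, the \emph{dual atoms} $\tilde g^i_{k,j}=S_\gab^{-1}g^i_{k,j}$ belong to $\Ww$.

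\begin{theo}\label{th_exp}
Under the hypothesis of Theorem~\ref{th_gabor}, every $f\in\Wpq$ satisfies
\begin{align*}
f&=\lim_{N,L\to\infty}\sum_{i=1}^n\sum_{\abs k_\infty\le N}\sum_{\abs j_\infty\le L}r_{j,L}\ip{f}{g^i_{k,j}}\,\tilde g^i_{k,j}\\
&=\lim_{N,L\to\infty}\sum_{i=1}^n\sum_{\abs k_\infty\le N}\sum_{\abs j_\infty\le L}r_{j,L}\ip{f}{\tilde g^i_{k,j}}\,g^i_{k,j}
\end{align*}
weakly, and in norm if $p,q<\infty$. If $1<p<\infty$ and $q<\infty$, norm convergence also holds without the factors $r_{j,L}$.
\end{theo}

\begin{proof}
Proposition~\ref{prop_sum}, summed over $i$, expands $S_\gab f$ in each of these senses. Applying $S_\gab^{-1}$, which is continuous in both topologies, gives the first formula. For the second, expand $S_\gab(S_\gab^{-1}f)$ and note that $\ip{S_\gab^{-1}f}{g^i_{k,j}}=\ip{f}{\tilde g^i_{k,j}}$ by \eqref{eq_adj}.
\end{proof}

\subsection{Continuity of the dual atoms}
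By Corollary~\ref{cor_sa}, a closed $S_\gab$-invariant subspace of $\Wpq$ that contains an atom $g^i_{k,j}$ also contains its dual $\tilde g^i_{k,j}$; compare \cite[Theorem 8]{BCKOR}. For continuity one can argue directly with the coefficients of $S_\gab^{-1}$. This recovers \cite[Corollary 2]{BCKOR}, which answered a question from \cite{KO08}.

\begin{coro}
Under the hypothesis of Theorem~\ref{th_gabor}, suppose that $g^1,\dots,g^n$ are continuous. Then all the coefficients of $S_\gab^{-1}$ and all the dual atoms are continuous.
\end{coro}

\begin{proof}
For a continuous $g\in\Ww$, the series defining $G_j$ in Theorem~\ref{th_walnut} converges locally uniformly. Hence $S_\gab$ has continuous coefficients. The elements with continuous coefficients form a closed unital subalgebra of $\Aw$, and by Corollary~\ref{cor_sa} this subalgebra contains $S_\gab^{-1}=\sum_xn_xT_x$. Each dual atom $\sum_xn_xT_xg^i_{k,j}$ is then the sum of a uniformly convergent series of continuous functions.
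\end{proof}

\end{document}
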